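# Automorphism invariance and arbitrary identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A residually finite group that virtually satisfies some identities, multilinear or not, has a characteristic finite-index subgroup satisfying all of them. For rings and algebras no residual assumption is needed. For finite $p$-groups we characterise the identities for which the index of this subgroup can be bounded: they are exactly those that cannot hold with probability close to 1 without holding everywhere. For the identity $x^p=1$ and subgroups of index $p$, the best bound is $p^{r(p-1)+1}$, where $p^r$ is the supremum of the indices of nontrivial Hughes subgroups. Thus Khukhro's Problem 17.118 in the Kourovka Notebook is equivalent to the boundedness of the index of the Hughes subgroup.

## 0. Introduction

By a theorem of Khukhro and Makarenko [KhM07], an outer commutator identity that holds in a finite-index subgroup also holds in a characteristic subgroup of bounded index. The paper [KKMM09] carried this over to multi-operator groups and to other notions of largeness; see [KlM15] for further generalisations. All these results depend on multilinearity.

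Some restriction is necessary. By [KKMM09, Theorem 6], the statement is false for the identity $x^p=1$ if $p$ is a large prime. That counterexample is an infinite group of Burnside type and says nothing about finite groups. Khukhro asked whether a finite $p$-group with a subgroup of exponent $p$ and index $p$ has a characteristic subgroup of exponent $p$ and $p$-bounded index [Kour, 17.118].

In this paper, we study arbitrary identities. In residually finite groups, rings and algebras, an invariant subobject always exists. In finite $p$-groups, its index is bounded if and only if the identity has a *probability gap*, like the gap between $5/8$ and $1$ for commutativity (on such gaps see [DJMN18], [ABGK23]).

For the identity $x^p=1$, the answer involves the *Hughes subgroup* $H_p(G)=\langle g\in G\mid g^p\ne1\rangle$. Put
$$p^{r(p)}=\sup\{|G:H_p(G)|\ ;\ G\text{ is a finite $p$-group},\ H_p(G)\ne1\}.$$
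Let us recall what is known about this number.

- Hughes [Hu57] conjectured that $r(p)=1$. This is easy for $p=2$ and true for $p=3$ [StS58].
- Wall [Wa67] showed that $r(5)\ge2$. The same inequality holds for $7\le p\le19$ (see [HVL09]).
- These examples come from a Lie relator of weight $2p-1$ of groups of exponent $p$. New multilinear relators can appear only in weights congruent to $1$ modulo $p-1$ [Wa90].

In Section 5, we show that $r(p)$ determines both the best bound in Khukhro's problem and the exact probability gap for $x^p=1$. We do not know whether $r(p)$ is finite for any $p\ge5$. So Problem 17.118 is reduced here to the Hughes index problem, but is not solved.

In Section 6, we show that for the identity $x^4=1$ no bound exists, even in solvable groups.

## 1. The results

Throughout, "exponent $n$" means "exponent dividing $n$".

**Theorem 1.** *Let $\mathfrak V$ be any variety of groups. If a group $G$ has a finite-index subgroup belonging to $\mathfrak V$, then $G$ has a characteristic finite-index subgroup $H$ such that*

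a) *every finite quotient of $H$ belongs to $\mathfrak V$;*

b) *$H$ is a product of two normal subgroups of $G$ belonging to $\mathfrak V$.*

*In particular, if $G$ is residually finite, then $H\in\mathfrak V$.*

**Remark.** By b), a group that is virtually of exponent $p$ has a characteristic finite-index subgroup of exponent $p^2$. The counterexample in [KKMM09] has exponent $p^2$, so in this respect it is the worst possible.

**Theorem 2.** *Let $N$ be a finite-codimensional subspace of an algebra (not necessarily associative) over a field. Then the algebra has a finite-codimensional subspace $H$ that is invariant under all automorphisms and satisfies every polynomial identity of $N$. If $N$ is a left, right, or two-sided ideal, then $H$ can be chosen of the same kind. The same holds for rings and their additive subgroups of finite index.*

Normal subgroups $M_1,\dots,M_m$ of a group $H$ are called *independent* if the natural map $H\to\prod H/M_i$ is surjective. For a nontrivial word $w$, let $d_p(w)$ be the supremum of the numbers $m$ for which some finite $p$-group does not satisfy $w=1$ but has $m$ independent maximal subgroups that do.

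**Theorem 3.** *Let $w(x_1,\dots,x_k)$ be a nontrivial word vanishing on the group of order $p$. The following conditions are equivalent.*

a) *Every finite $p$-group with a subgroup of index $n$ satisfying $w=1$ has a characteristic subgroup satisfying $w=1$ whose index is bounded in terms of $n$, $p$, and $w$.*

b) *There is $\varepsilon>0$ such that, in every finite $p$-group not satisfying $w=1$, the proportion of $k$-tuples with $w\ne1$ is at least $\varepsilon$.*

c) *$d_p(w)<\infty$.*

*If they hold, then one can take $\varepsilon=2^{-d_p(w)}$.*

The assumption on $w$ only excludes the identities that hold in no nontrivial $p$-group.

**Theorem 4.** *Let $r=r(p)$, possibly infinite.*

a) *Every finite $p$-group with a subgroup of exponent $p$ and index $p$ has a characteristic subgroup of exponent $p$ and index at most*
$$p^{\,r(p-1)+1}.$$

b) *In every finite $p$-group not of exponent $p$, the proportion of elements with $x^p\ne1$ is at least*
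$$\frac{p-1}{p^{\,r+1}}.$$

*If $r$ is finite, then both bounds are attained. If $r$ is infinite, then there is no finite bound in* a) *and no positive bound in* b).

**Remark.** For $p=3$, the sharp bound in a) is $27$, and b) recovers Laffey's bound $7/9$ for the proportion of solutions of $x^3=1$ [La76]. For $5\le p\le19$, a bound in Problem 17.118 cannot be smaller than $p^{2p-1}$.

The same number decides whether the counterexample of [KKMM09] can be made locally finite.

**Theorem 5.** *The number $r(p)$ is finite if and only if every locally finite group with a finite-index subgroup of exponent $p$ has a characteristic finite-index subgroup of exponent $p$.*

The last result shows that no bound on the index can be added to Theorem 1.

**Theorem 6.** *There are finite centre-by-metabelian $2$-groups with a subgroup of exponent $4$ and index $4$ in which the least index of a characteristic subgroup of exponent $4$ is arbitrarily large.*

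## 2. Proof of Theorems 1 and 2

Let $\mathcal L$ be one of the following lattices:

- the normal finite-index subgroups of a group;
- the finite-codimensional subspaces, or ideals of a fixed kind, of an algebra;
- the finite-index additive subgroups, or ideals of a fixed kind, of a ring.

We write the join multiplicatively. By $\operatorname{codim}$ we mean the codimension or the logarithm of the index. The next proof adapts the usual argument for the theorem of Schlichting [Sch80] and Bergman–Lenstra [BeL89].

**Lemma 1.** *Let $N\in\mathcal L$, and let $\mathcal N$ be the set of images of $N$ under automorphisms. There is an automorphism-invariant $H\in\mathcal L$ with the following property: for each $X\in\mathcal L$ contained in $H$, there is $N'\in\mathcal N$ such that $H=X(N'\cap H)$.*

**Proof.** For $X\in\mathcal L$, put
$$\delta(X)=\min_{N'\in\mathcal N}\operatorname{codim}XN'.$$
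This function takes finitely many values and does not decrease when $X$ decreases. Let $\delta$ be its largest value. Call $X$ *small* if $\delta(X)=\delta$. Call $N'$ *tight* for a small $X$ if $\operatorname{codim}XN'=\delta$. Put
$$H(X)=\bigcap_{N'\text{ tight for }X}XN'.$$
Then $H(X)$ contains $X$ and belongs to $\mathcal L$.

Suppose that $X$ is small and $Y\subseteq X$. Then $Y$ is small. If $N'$ is tight for $Y$, then
$$\delta\le\operatorname{codim}XN'\le\operatorname{codim}YN'=\delta.$$
So $N'$ is tight for $X$ and $XN'=YN'$. Hence $H(X)\subseteq H(Y)$.

Choose a small $X_0$ with $H=H(X_0)$ maximal. For every small $X$ we have $H(X)\subseteq H(X\cap X_0)=H$. Thus $H$ is the largest of all the $H(X)$ and is therefore invariant.

Given $X\subseteq H$, put $Y=X\cap X_0$ and take $N'$ tight for $Y$. Then $Y\subseteq H=H(Y)\subseteq YN'$. By the modular law, $H=Y(N'\cap H)=X(N'\cap H)$. ∎

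Applying the lemma successively to $X=M_1\cap\dots\cap M_{i-1}$, we obtain, for any $m$,
$$\text{independent }M_1,\dots,M_m\text{ in }H\text{ of the form }M_i=N_i\cap H,\quad N_i\in\mathcal N.\tag{1}$$

**Proof of Theorem 1.** Passing to the core, we may assume that the given subgroup $N$ is normal. Take $H$ from Lemma 1. Every finite-index subgroup of $H$ contains some $X\in\mathcal L$, and $H/X$ is a quotient of a group $N'\cap H\in\mathfrak V$. This proves a). Taking $X=N\cap H$ gives b). ∎

**Proof of Theorem 2.** Take $H$ from Lemma 1. Let $f(x_1,\dots,x_k)=0$ be an identity of $N$, and choose $M_1,\dots,M_m$ as in (1) with $m>\deg f$. By independence, every tuple $x\in H^k$ can be written as $x=x^{(0)}+x^{(1)}+\dots+x^{(m)}$, where the entries of $x^{(i)}$ lie in $M_j$ for all $j\ne i$. Since $m>\deg f$,
$$\sum_{S\subseteq\{1,\dots,m\}}(-1)^{|S|}f\Bigl(x^{(0)}+\sum_{i\in S}x^{(i)}\Bigr)=0.$$
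If $j\notin S$, then the argument of the corresponding term lies in $M_j^k$, and the term vanishes. The only remaining term is $\pm f(x)$. ∎

## 3. Main lemma

We show that any failure of an identity in a finite $p$-group gives rise to a failure that depends multilinearly on the Frattini quotient of another $p$-group.

**Main lemma.** *Let $w(x_1,\dots,x_k)$ vanish on the group of order $p$. Let $G$ be a finite $p$-group not satisfying $w=1$, with $m\ge0$ independent maximal subgroups satisfying $w=1$. Then there is an integer $n\ge\max(m,1)$ with the following properties.*

1) *The proportion of $k$-tuples in $G$ with $w\ne1$ is at least $\prod_i(1-e_i/p)$ for some integers $0\le e_i<p$ with sum $n$.*

2) *The variety generated by $G$ contains a finite $p$-group $\Gamma=\langle\gamma_1,\dots,\gamma_n\rangle$ with homomorphisms $t_1,\dots,t_n\colon\Gamma\to\mathbb F_p$ and a central element $z$ of order $p$ such that $t_i(\gamma_j)=\delta_{ij}$ and*
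$$w(u_1,\dots,u_k)=z^{\tilde f(u)},\qquad \tilde f(u)=\sum_{\sigma\colon\{1,\dots,n\}\to\{1,\dots,k\}}c_\sigma\prod_{j=1}^n t_j(u_{\sigma(j)}),$$
*where the coefficients $c_\sigma\in\mathbb F_p$ are not all zero.*

*In particular, $n\le d_p(w)$.*

The last assertion follows from 2): the kernels of the $t_j$ are independent maximal subgroups satisfying $w=1$, while $\Gamma$ does not satisfy it.

We use Jennings' theorem [Je41] in the following form. Let $P$ be a finite $p$-group, let $I$ be the augmentation ideal of $\mathbb F_p[P]$, and put $D_s=\{g\mid g-1\in I^s\}$. The $D_s$ are verbal subgroups, $D_2=\Phi(P)$, $[D_s,D_t]\subseteq D_{s+t}$, and $D_s^p\subseteq D_{ps}$. List representatives $g_1,\dots,g_N$ of bases of $D_1/D_2,\ D_2/D_3,\dots$, giving weight $s$ to those taken from $D_s/D_{s+1}$. Then:

- each element of $P$ is uniquely of the form $g_1^{y_1}\cdots g_N^{y_N}$ with $0\le y_i<p$;
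- the products $b_e=(g_1-1)^{e_1}\cdots(g_N-1)^{e_N}$, $0\le e_i<p$, of total weight at least $W$ form a basis of $I^W$.

**Proof of the main lemma.** The verbal subgroup $w(G)$ lies in $\Phi(G)$. Factoring out a normal subgroup of $G$ that has index $p$ in $w(G)$, we may assume that $w(G)=\langle z\rangle$ is central of order $p$.

Let $N_1,\dots,N_m$ be the given maximal subgroups. Choose a Jennings basis of $G$ such that, for each $i\le m$, its $i$-th element lies outside $N_i$ and all its other elements lie in $N_i$. Put $P=G^k$, and take the $k$ copies of this basis as a Jennings basis of $P$.

Define $f\colon P\to\mathbb F_p$ by $w(u)=z^{f(u)}$, and extend $f$ linearly to $\mathbb F_p[P]$. Since $f(1)=0$ and $f\ne0$, there is a largest $W\ge1$ with $f(I^W)\ne0$. By a *top product* we mean a product
$$(h_1-1)\cdots(h_q-1),\qquad h_j\in D_{s_j},\quad s_1+\dots+s_q=W.$$
Let $n$ be the least number of factors in a top product on which $f$ is nonzero.

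*Step 1. On top products with $n$ factors, $f$ does not depend on the order of the factors.* For $g\in D_s$ and $h\in D_t$ we have
$$(g-1)(h-1)-(h-1)(g-1)=hg\,([g,h]-1)\equiv[g,h]-1\pmod{I^{s+t+1}}.$$
So, modulo $I^{W+1}$, exchanging two adjacent factors adds a top product with $n-1$ factors. The function $f$ vanishes on such products.

*Step 2. We have $f(b_e)\ne0$ for some $e$ of weight $W$ with $\sum e_i=n$.* Take a top product with $n$ factors on which $f\ne0$. Modulo $I^{s_j+1}$, each $h_j-1$ is a linear combination of elements $g_i-1$ of weight $s_j$. Hence we may assume that all the $h_j$ are basis elements and, by Step 1, that they are in the standard order. No $g_i$ occurs $p$ or more times, since $(g_i-1)^p=g_i^p-1$ would give a shorter top product.

Order the monomials $y^a$ first by weight. Among monomials of equal weight, regard those of *smaller* degree as larger, and break the remaining ties lexicographically. This order is compatible with multiplication, and proper divisors of a monomial are smaller than it.

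Let $y^e$ be the largest monomial with $f(b_e)\ne0$. By Step 2 and the minimality of $n$, it has weight $W$ and degree $n$.

The product $b_e$ involves a copy of the $i$-th basis element of $G$ for every $i\le m$. Otherwise it would lie in $\mathbb F_p[N_i^k]$, where $f$ vanishes. Therefore $n\ge m$.

*Step 3. Proof of* 1). We have
$$f(g_1^{y_1}\cdots g_N^{y_N})=\sum_a f(b_a)\prod_i\binom{y_i}{a_i}.$$
This is a polynomial of degree less than $p$ in each variable, with leading monomial $y^e$. We apply the footprint argument of coding theory (see [GeH00]).

Consider the functions $y^af$ with $0\le a_i<p-e_i$. Reduction by $y_i^p=y_i$ only decreases monomials, so these functions have distinct leading monomials $y^{a+e}$. Hence they are linearly independent. All of them vanish outside the support of $f$. Thus this support has at least $\prod(p-e_i)$ points.

*Step 4. Proof of* 2). Write $b_e=(h_1-1)\cdots(h_n-1)$, where $h_j$ has an element $a_j\in D_{s_j}(G)$ in one coordinate and $1$ elsewhere, and $\sum s_j=W$.

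Let $F$ be the free group on $\xi_1,\dots,\xi_n$, and let $t_j\colon F\to\mathbb F_p$ be the exponent sum of $\xi_j$. For $S\subseteq\{1,\dots,n\}$, let $\varphi_S\colon F\to G$ send $\xi_j$ to $a_j$ if $j\in S$, and to $1$ otherwise. For $u=(u_1,\dots,u_k)\in F^k$, put
$$\tilde f(u)=\sum_S(-1)^{n-|S|}f(\varphi_S(u_1),\dots,\varphi_S(u_k)).$$

Expand each $u_s$ as a Magnus series in the variables $X_j=\xi_j-1$, and work in $\mathbb F_p[P]=\mathbb F_p[G]^{\otimes k}$. The alternating sum keeps exactly those monomials of $u_1\otimes\dots\otimes u_k$ that involve every $X_j$, with $a_j-1$ substituted for $X_j$. A monomial with a repeated variable is then mapped into $I^{W+1}$ and contributes nothing.

Any other monomial places each $X_j$ in one tensor factor $\sigma(j)$ and is mapped to a top product with $n$ factors. By Step 1, the value of $f$ on this product depends only on $\sigma$. Call it $c_\sigma$. One of the $c_\sigma$ equals $f(b_e)\ne0$.

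For a set $T$ of indices, the sum of the coefficients in $u_s$ of all orderings of $\{X_j\mid j\in T\}$ is $\prod_{j\in T}t_j(u_s)$. This is seen by letting the variables commute. So $\tilde f$ has the required form.

Finally, let $G^*$ be the direct product of copies of $G$ indexed by the sets $S$. Let $Z_0$ be its central subgroup consisting of the tuples $(z^{l_S})_S$ with $\sum_S(-1)^{n-|S|}l_S=0$. Take for $\Gamma$ the image of the homomorphism
$$F\to (G^*/Z_0)\times\mathbb F_p^n,\qquad u\mapsto\bigl((\varphi_S(u))_S\,Z_0,\ t_1(u),\dots,t_n(u)\bigr).$$
Denote again by $z$ the image of the tuple that has $z$ at $S=\{1,\dots,n\}$ and $1$ elsewhere. Since $w$ vanishes on $\mathbb F_p^n$, the image of $w(u)$ is $z^{\tilde f(u)}$. ∎

## 4. Proof of Theorem 3

First, we make the group $\Gamma$ more symmetric.

**Lemma 2.** *Let $\Gamma$ and $n$ be as in the main lemma, and let $q$ be an integer with $p^q>2$. The variety generated by $\Gamma$ contains a finite $p$-group that has a subgroup of index $p^q$ satisfying $w=1$, but no characteristic subgroup of index less than $p^{qn}$ satisfying $w=1$.*

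**Proof.** Let $E$ be the free group of rank $qn$ in this variety; it is a finite $p$-group. Divide its generators into $n$ blocks of size $q$, so that $E/\Phi(E)=V_1\oplus\dots\oplus V_n$. Let $E_j$ be the preimage of $\bigoplus_{i\ne j}V_i$, and put
$$K=E/w(E_1)\cdots w(E_n).$$
The image of $E_1$ in $K$ has index $p^q$ and satisfies $w=1$.

Send one generator of the $j$-th block to $\gamma_j$, for each $j$, and send all other generators to $1$. This maps $E_j$ into $\ker t_j$. Hence $\Gamma$ is a quotient of $K$, and $K$ does not satisfy $w=1$.

Every invertible linear map permuting the $V_j$ lifts to an automorphism of $E$. This automorphism permutes the $E_j$ and so acts on $K$. Since $p^q>2$, the group of all such maps is irreducible on $K/\Phi(K)=\bigoplus V_j$. Therefore every proper characteristic subgroup of $K$ lies in $\Phi(K)$, which has index $p^{qn}$. ∎

**a) ⇒ c).** If $d_p(w)=\infty$, then the main lemma gives groups $\Gamma$ with arbitrarily large $n$. Lemma 2 with $q=2$ contradicts a).

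**c) ⇒ b).** For $0\le e<p$ we have $1-e/p\ge2^{-e}$. So the main lemma gives b) with $\varepsilon=2^{-d_p(w)}$.

**b) ⇒ a).** Let $N$ be a subgroup of index $n$ in $G$ satisfying $w=1$. Passing to the core, we may assume that $N$ is normal. Choose $m$ with $(1-n^{-k})^m<\varepsilon$.

Let $H$ be a characteristic subgroup of $G$ not satisfying $w=1$, and put $M=N\cap H$. We shall find a characteristic subgroup $H'\subseteq H$ with
$$|H:H'|\le p^{n^m}\qquad\text{and}\qquad|H':N\cap H'|<|H:M|.\tag{2}$$
Starting from $H=G$, after at most $\log_pn$ such steps we reach a characteristic subgroup satisfying $w=1$. Its index is at most $n^{n^m}$.

Suppose that $m$ of the subgroups $\alpha(M)$, $\alpha\in\operatorname{Aut}G$, are independent in $H$. A random $k$-tuple of $H$ lies in none of them with probability at most $(1-n^{-k})^m<\varepsilon$. This contradicts b).

So a maximal independent family of these subgroups has fewer than $m$ members. Its intersection $D$ satisfies $|H:D|\le n^{m-1}$ and $D\alpha(M)\ne H$ for all $\alpha$.

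Thus each $\alpha$ takes some maximal subgroup $A\supseteq M$ of $H$ to some maximal subgroup $B\supseteq D$. There are at most $n^m$ pairs $(A,B)$. For each pair, the set $\{\alpha\mid\alpha(A)=B\}$ is empty or is a coset of the stabiliser of $A$. Hence some $A\supseteq M$ has at most $n^m$ images under $\operatorname{Aut}G$. (Coverings by cosets are used in the same way in [KlL21].)

Let $H'$ be the intersection of these images. Then $|H:H'|\le p^{n^m}$ and $|H':N\cap H'|\le|A:M|<|H:M|$. This proves (2) and Theorem 3. ∎

## 5. The identity $x^p=1$

Put $d=d_p(x^p)$. For $w=x^p$, after replacing $z$ by a suitable power, the main lemma gives a group $\Gamma$ in which
$$u^p=z^{t_1(u)\cdots t_n(u)}\qquad\text{for all }u\in\Gamma.\tag{3}$$
Applying (3) to the powers of $\gamma_1\cdots\gamma_n$, we get $s^n=s$ for all $s\in\mathbb F_p$. Hence $n=\rho(p-1)+1$ for some integer $\rho\ge0$.

The following step is in the spirit of Wall's passage from a relator of weight $2p-1$ to a Hughes subgroup of index $p^2$ [Wa67]. Embed $\mathbb F_p^{\rho+1}$ in $\mathbb F_p^n$ by means of the $n$ linear forms
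$$s_0\qquad\text{and}\qquad s_i-cs_0\quad(1\le i\le\rho,\ c\in\mathbb F_p^*).$$
Let $G_\rho\subseteq\Gamma$ be the preimage of this subspace under $(t_1,\dots,t_n)$. Then $G_\rho$ maps onto $\mathbb F_p^{\rho+1}$, and the exponent of $z$ in (3) becomes $s_0\prod_i(s_i^{p-1}-s_0^{p-1})$. Therefore, in $G_\rho$,
$$u^p\ne1\iff s_0(u)\ne0\ \text{ and }\ s_1(u)=\dots=s_\rho(u)=0.\tag{4}$$
Consequently $|G_\rho:H_p(G_\rho)|=p^\rho$, and the proportion of elements of $G_\rho$ with $u^p\ne1$ is $(p-1)/p^{\rho+1}$.

**Proof of Theorem 4.** Suppose that $d=\infty$. Then $n$ and $\rho$ can be arbitrarily large. So $r=\infty$, and there is no positive bound in b). Since $r(2)=1$, the prime $p$ is odd. Lemma 2 with $q=1$ shows that there is no finite bound in a).

Now suppose that $d<\infty$. Applying the main lemma with $m=d$, we obtain (3) with $n=d=\rho(p-1)+1$. The group $G_\rho$ shows that $r\ge\rho$.

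Let $G$ be any finite $p$-group not of exponent $p$. By the main lemma, the proportion of its elements with $u^p\ne1$ is at least $\prod(1-e_i/p)$, where $0\le e_i\le p-1$ and $\sum e_i\le d$. The function $\log(1-e/p)$ is concave and decreasing. Hence this product is at least its value when $\rho$ of the $e_i$ equal $p-1$, one equals $1$, and the others are zero. That value is $(p-1)/p^{\rho+1}$.

On the other hand, the same proportion is less than $1/|G:H_p(G)|$. Hence $|G:H_p(G)|<p^{\rho+1}$, and so $r=\rho$. This proves b), with equality for $G_\rho$.

To prove a), we may assume that $G$ is not of exponent $p$. Let $H$ be the intersection of all its maximal subgroups of exponent $p$. This subgroup is characteristic and of exponent $p$. It is the intersection of an independent family of such maximal subgroups, so $|G:H|\le p^d=p^{r(p-1)+1}$.

For odd $p$, this bound is attained by Lemma 2 with $q=1$ and $n=d$. For $p=2$, it equals $4$ and is attained in the dihedral group of order $8$. ∎

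**Proof of Theorem 5.** Suppose that $r$ is finite, and that a locally finite group has a normal subgroup $N$ of exponent $p$ and index $l$. Take $H$ from Lemma 1. It is a product of two normal subgroups of exponent $p$, hence a $p$-group. Choose $M_1,\dots,M_m$ as in (1), with $(1-1/l)^m<(p-1)/p^{r+1}$.

Each element of $H$ lies in a finite subgroup $K$ that maps onto $\prod H/M_i$. In $K$, the proportion of elements with $u^p\ne1$ is at most $(1-1/l)^m$. By Theorem 4, $K$ has exponent $p$. So $H$ has exponent $p$.

Now suppose that $r=\infty$, so that we have groups $G_\rho$ with arbitrarily large $\rho$. Each $G_\rho/\langle z\rangle$ has exponent $p$. By Kostrikin's theorem [Ko59], the order of a finite group of exponent $p$ is bounded in terms of $p$ and the number of its generators. Hence the groups $G_\rho$ generate a locally finite variety.

Let $E$ be the free group of this variety on $a,x_1,x_2,\dots$, and let $\pi\colon E\to E/E'E^p$ be the natural map. Call $u\in E$ *special* if $\pi(u)$ is a nonzero multiple of $\pi(a)$. Let $R$ be the normal subgroup generated by the $p$-th powers of all non-special elements, and put $G=E/R$.

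We claim that $u^p\notin R$ for special $u$. Otherwise, the word $u$ and an expression of $u^p$ through the generators of $R$ involve only $a,x_1,\dots,x_\rho$, for one of our values of $\rho$. Send these letters to elements of $G_\rho$ lying over the standard basis of $\mathbb F_p^{\rho+1}$, with $a$ over the $s_0$-axis. By (4), this kills all the relators used but does not kill $u^p$, a contradiction.

We finish as in [KKMM09, Section 6]. The preimage in $G$ of the span of the $\pi(x_i)$ has index $p$ and exponent $p$. For each $i$, the substitution $x_i\mapsto ax_i$ preserves the set of special elements and so induces an automorphism of $G$.

A characteristic finite-index subgroup of $G$ has nonzero image under $\pi$. This image is invariant under all the above substitutions and therefore contains $\pi(a)$. So the subgroup contains an element whose $p$-th power is nontrivial. ∎

## 6. The identity $x^4=1$

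In this section, we prove Theorem 6. The groups used are modelled on those from the constructions of non-finitely based varieties by Bryant [Br73] and Kleiman [Kl73].

Let $V=\mathbb F_2^m$ and $v_0=(1,\dots,1)$. Let $A$ be the central product of $2^{m-1}$ dihedral groups of order $8$, with centre $\langle z\rangle$. It is generated by involutions $e_g$, $g\in V$, where $[e_g,e_h]=z$ if $g+h=v_0$, and $[e_g,e_h]=1$ otherwise. The group $V$ acts on $A$ by translating the indices. The semidirect product $G=A\rtimes V$ is centre-by-metabelian.

Let $a\in A$ have coordinates $(a_g)_{g\in V}$ modulo $\langle z\rangle$, and let $v\in V$. Since $(a^v)^2=a^2\in\langle z\rangle$, we have
$$(av)^4=(aa^v)^2=[a^v,a]=z^{\sum_g a_g\,a_{g+v+v_0}}.$$
If $v\ne v_0$, then the terms with indices $g$ and $g+v+v_0$ cancel, and $(av)^4=1$. However, $(e_0v_0)^4=z$.

Thus the preimages of the $m$ coordinate hyperplanes of $V$ are independent maximal subgroups of exponent $4$, while $G$ is not of exponent $4$. The main lemma and Lemma 2 with $q=2$ give a finite $2$-group in the variety generated by $G$. This group has a subgroup of exponent $4$ and index $4$, and all its characteristic subgroups of exponent $4$ have index at least $4^m$. ∎
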